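# A short proof of initial shrinking, exact front speed and eventual smoothness for a degenerate chemotaxis model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Ji, Mei and Yin proved five theorems on the support and the large-time behaviour of solutions to a chemotaxis–consumption system with porous medium diffusion. We derive all five from two energy identities, an elementary comparison lemma, one barrier computation and textbook linear theory. The proof also removes their convexity assumption and gives the sharp constant in their shrinking criterion.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain, $m>1$ and $\chi>0$. Consider

$$
u_t=\Delta u^m-\nabla\cdot(ub),\qquad b=\chi\nabla v,\qquad v_t=\Delta v-uv,\qquad \partial_nu^m=\partial_nv=0\ \text{ on }\partial\Omega. \tag{1}
$$

The initial data $u_0\in C(\overline\Omega)$ and $v_0\in C^2(\overline\Omega)$ are nonnegative, and $\partial_nv_0=0$.

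Throughout, $(u,v)$ is a *globally bounded weak solution* in the sense of [1, Definition 2.1]. This means that $u\ge0$, $v$ and $\nabla v$ are bounded on $\Omega\times(0,\infty)$, and that on each $Q_T=\Omega\times(0,T)$:

- $u^m\in H^1(Q_T)$, that is, $\nabla u^m$ and $\partial_tu^m$ lie in $L^2$;
- $u$ solves its initial-boundary value problem weakly, with test functions in $H^1(Q_T)$ vanishing at $t=T$;
- $v\in W^{2,1}_2(Q_T)$ is a strong solution of its problem.

Existence for $N\le3$ is quoted in [1] from work of Jin (see also [4]). The theorems of [1], like ours, concern a given solution.

### Known results

Assume that $N=1$, or that $N\le3$ and $\sup_t\|u(t)\|_{C^{1/(2m)}(\overline\Omega)}<\infty$. Let $\overline B_R\subset\Omega$ be a ball, centred at $0$ after a translation. Put

$$d=\frac1{m-1},\qquad \kappa=\frac m{m-1},\qquad \bar u=\frac1{|\Omega|}\int_\Omega u_0 .$$

Theorems 2.1–2.5 of [1] are as follows.

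**(T1) Shrinking.** Suppose $u_0\le K(R^2-|x|^2)_+^{d_0}$ with $K>0$ and $d_0\ge d$. Suppose also that $x\cdot\nabla v_0\le-\mu|x|^2$ in $B_R$, where
$$\chi\mu>4\kappa K^{m-1}\max\{1,R^{2((m-1)d_0-1)}\}.$$
Then, for small $t$, $\operatorname{supp}u(t)$ lies in a family of sets that shrinks from $\overline B_R$ with finite nonzero speed.

**(T2) Finite speed.** Without the condition on $v_0$, the support lies for small $t$ in a family of sets that starts from $\overline B_R$ and moves with finite speed.

**(T3) Exact speed.** Suppose $u_0=K(R^2-|x|^2)_+^d$, and $x\cdot\nabla v_0=-\mu|x|^2$ in $B_R$ near $\partial B_R$. Then the radial position $\rho(\theta,t)$ of the edge of the support satisfies, in every direction $\theta$,
$$\partial_t\rho(\theta,0)=c_*:=R(2\kappa K^{m-1}-\chi\mu).$$
As in the proof in [1], this means that $\operatorname{supp}u(t)$ lies between two balls centred at $0$ with radii $R+c_*t+o(t)$. Neither that proof nor ours addresses whether a ray meets the edge only once. The formula holds for every choice of the intersection point.

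**(T4) Eventual expansion.** Let $\Omega$ be convex and $u_0\not\equiv0$. Then there are $0<\hat t<t_0<\hat T$, $\varepsilon_0>0$ and expanding open sets $U(t)\subset\operatorname{supp}u(t)$, $\hat t<t<\hat T$, such that $U(t)=\Omega$ and $u\ge\varepsilon_0$ for $t_0\le t\le\hat T$.

**(T5) Eventual smoothness.** Under the assumptions of (T4), $u\ge\varepsilon_0$ for all $t\ge t_0$ and $u\in C^{2,1}(\overline\Omega\times[t_0,\infty))$. Moreover, $\|u(t)-\bar u\|_\infty+\|v(t)\|_{W^{1,\infty}}$ decays exponentially.

I know of no proof of these statements other than that of [1]. For parabolic–elliptic systems with signal production, Fischer [2] proved support shrinking, and Fuest and Heihoff [3] found the sharp threshold for radial solutions.

### The theorem

We allow any dimension. We assume that **either $N=1$, or** for some $\alpha\in(0,1)$

$$
\sup_{t\ge0}\int_t^{t+1}\|u(s)\|_{C^\alpha(\overline\Omega)}^2\,ds<\infty. \tag{H}
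$$

This is implied by the assumption of [1]. Write $\partial_r$ for the radial derivative.

**Theorem.**

**(a)** *Suppose $\operatorname{supp}u_0\subset\overline B_R\subset\Omega$ and*
$$\ell:=\limsup_{|x|\uparrow R}\frac{u_0(x)^{m-1}}{R^2-|x|^2}<\infty.$$
*If $c>2\kappa R\ell+\chi\max_{\partial B_R}\partial_rv_0$, then $\operatorname{supp}u(t)\subset\overline B_{R+ct}\subset\Omega$ for all small $t$.*

**(b)** *Suppose $\overline B_R\subset\Omega$ and $u_0^{m-1}\ge a(R^2-|x|^2)_+$ with $a>0$. If $c<2\kappa Ra+\chi\min_{\partial B_R}\partial_rv_0$, then $\overline B_{R+ct}\subset\operatorname{supp}u(t)$ for all small $t$.*

**(c)** *Suppose $u_0\not\equiv0$. Then there are $C,\lambda,t_*>0$ such that*
$$\|u(t)-\bar u\|_\infty+\|v(t)\|_{W^{1,\infty}}\le Ce^{-\lambda t}\qquad(t>0).$$
*On $\overline\Omega\times[t_*,\infty)$, the function $u$ is of class $C^{2,1}$ and $u\ge\bar u/2$.*

### The theorem implies (T1)–(T5)

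In (T1) and (T2) we have $\ell\le K^{m-1}$, and $\ell=0$ if $d_0>d$. Thus (a) gives (T2).

In (T1) we also have $\partial_rv_0\le-\mu R$ on $\partial B_R$. So (a) allows a negative $c$ as soon as

$$\chi\mu>2\kappa K^{m-1},\qquad\text{or}\qquad d_0>d\ \text{ and }\ \mu>0.$$

This gives (T1) under a weaker condition.

In (T3), take $\ell=a=K^{m-1}$. Parts (a) and (b) give, for every $\varepsilon>0$ and all small $t$,

$$\overline B_{R+(c_*-\varepsilon)t}\subset\operatorname{supp}u(t)\subset\overline B_{R+(c_*+\varepsilon)t}.$$

This is (T3). It also shows that the constant $2\kappa$ in the shrinking criterion cannot be lowered.

Finally, (c) gives (T4) and (T5), without convexity. Fix $x_0\in\Omega$ and take

$$\varepsilon_0=\bar u/2,\qquad(\hat t,t_0,\hat T)=(t_*,t_*+1,t_*+2),\qquad U(t)=\Omega\cap B_{(t-t_*)\operatorname{diam}\Omega}(x_0).$$

### What is new in the proof

1. **Comparison.** In [1], a general comparison principle is proved by duality, with four approximation parameters and a separate gradient estimate for the dual problem. We need only compare $u$ with an explicit function $g$. Replacing $g$ by $(g^m+\delta)^{1/m}$ removes the degeneracy without changing the diffusion term. The classical $L^1$ sign test (see [6]) then applies directly.

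2. **One front barrier instead of four.** Trapping the front between Barenblatt-type profiles is the idea of [1]. We choose the amplitude so that only one sign has to be checked, on $\partial B_R$ at $t=0$. Continuity does the rest. A similar continuity argument is used for mass functions in [3].

3. **Convergence before positivity.** In [1], positivity comes from Jin's convergence results and an expanding subsolution, which needs convexity. For exponential decay the reader is then referred to another paper. We prove the decay directly, using energy and semigroup estimates of the kind familiar from linear diffusion (compare [5]). Positivity is then immediate.

We use no lemma of [1] or [4], and no regularity theory for degenerate equations.

## 2. Standard tools

The constants $C,\lambda>0$ may depend on the solution and may change from line to line. For $p,q\ge0$,

$$
|p-q|^m\le|p^m-q^m|,\qquad q^{m-1}|p-q|\le|p^m-q^m|. \tag{2}
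$$

Since $u^m\in H^1(Q_T)$, the first inequality gives $u\in C([0,\infty);L^2(\Omega))$. Time cut-offs in the weak formulation then give $u(0)=u_0$ and

$$
\Big[\int_\Omega u\psi\Big]_s^t=\int_s^t\!\!\int_\Omega \Big(u(\psi_t+b\cdot\nabla\psi)-\nabla u^m\cdot\nabla\psi\Big) \tag{3}
$$

for $0\le s<t$ and $\psi\in H^1(\Omega\times(s,t))$. Taking $\psi=1$ shows that $u(t)$ has mean $\bar u$. If $\bar u=0$, then $u\equiv0$ and there is nothing to prove. So assume $\bar u>0$.

We use the interpolation inequality

$$
\|f\|_\infty\le C\|f\|_2^{\gamma}\|f\|_{C^\alpha}^{1-\gamma},\qquad\gamma=\frac{2\alpha}{2\alpha+N}, \tag{4}
$$

and three facts about linear, uniformly parabolic equations.

**(L1) Heat semigroup** [7, Chapters 2–3]. The Neumann semigroup $S(t)=e^{t(\Delta-1)}$ satisfies $\|S(t)f\|_\infty\le e^{-t}\|f\|_\infty$. For $0<\alpha<1$ it also satisfies
$$\|S(t)f\|_{C^1}\le Ct^{-1/2}e^{-t/2}\|f\|_\infty,\qquad\|\Delta S(t)f\|_\infty\le Ct^{\alpha/2-1}e^{-t/2}\|f\|_{C^\alpha}.$$

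In the next two facts, $\beta(x,t)$ lies between two positive constants. "Hölder" means Hölder continuous on compact subsets of $\overline\Omega\times(t_1,\infty)$.

**(L2) De Giorgi–Nash** [8, Chapter VI]. Let $F$ and $f$ be bounded. A bounded weak solution of $w_t=\nabla\cdot(\beta\nabla w+F)+f$ on $\Omega\times(t_1,\infty)$ with zero normal flux is Hölder.

**(L3) Schauder** [9, Chapter IV]. Let $w$, of class $W_2^{2,1}$ locally in time, solve $w_t=\beta\Delta w+F\cdot\nabla w+f$ with $\partial_nw=0$. If $w,\beta,F,f$ are Hölder, then so are $w_t$, $\nabla w$ and $D^2w$.

To obtain this form of (L3), cut $w$ off in time and use classical solvability and uniqueness of strong solutions. Uniqueness follows by testing with $-\Delta w$.

## 3. Decay estimates

Put $k(t)=\|\nabla\cdot b(t)\|_\infty$.

**Lemma 1.** *Condition (H) also holds when $N=1$. Moreover,*

$$\|v(t)\|_{C^1}+\|u(t)-\bar u\|_2+\|k\|_{L^2(t,\infty)}\le Ce^{-\lambda t},\qquad\|v(t)-v_0\|_{C^1}\le C\sqrt t .$$

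*Proof.* **Step 1: the signal.** Let $\bar v(t)$ be the mean of $v(t)$. Then
$$|\Omega|\,\bar u\,\bar v=\int_\Omega uv+\int_\Omega u(\bar v-v).$$
Since $u$ is bounded and $\bar u>0$, the Cauchy–Schwarz and Poincaré inequalities give

$$\|v\|_2^2\le C\int_\Omega\big(uv^2+|\nabla v|^2\big)=-\frac C2\,\frac{\mathrm d}{\mathrm dt}\|v\|_2^2 .$$

So $\|v\|_2$ decays exponentially. By (4) and the bound on $\nabla v$, so does $\|v\|_\infty$. Now put $f=(1-u)v$ and write

$$
v(t)=S(t)v_0+\int_0^tS(t-s)f(s)\,ds. \tag{5}
$$

By (L1), $\|v(t)\|_{C^1}\le Ce^{-\lambda t}$ for $t\ge1$. The function $v-v_0$ satisfies the same formula with zero initial value and the bounded source $f+\Delta v_0-v_0$. Hence $\|v(t)-v_0\|_{C^1}\le C\sqrt t$, which also covers $t\le1$.

**Step 2: the density.** Put $D=\|\nabla u^m\|_2^2$ and

$$E=\frac1{m+1}\int_\Omega\big(u^{m+1}-\bar u^{m+1}\big)=\int_\Omega\int_{\bar u}^{u}(p^m-\bar u^m)\,dp\,dx .$$

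By (2) and the boundedness of $u$, $E$ is bounded above and below by positive multiples of $\|u-\bar u\|_2^2$. Since $u-\bar u$ has mean zero, (2) and Poincaré's inequality give

$$\bar u^{m-1}\|u-\bar u\|_2^2\le\int_\Omega(u-\bar u)\,u^m\le C\|u-\bar u\|_2\,D^{1/2}.$$

Thus $E\le CD$. Take $\psi=u^m$ in (3) and use the chain rule $u\,\partial_tu^m=\frac m{m+1}\partial_tu^{m+1}$. This yields

$$E'=-D+\int_\Omega ub\cdot\nabla u^m\le-\tfrac12D+Ce^{-\lambda t}.$$

Therefore $E$ decays exponentially and $\int_0^\infty D<\infty$.

If $N=1$, then (2) gives $|u(x,t)-u(y,t)|^m\le D(t)^{1/2}|x-y|^{1/2}$. So $\|u(t)\|_{C^{1/(2m)}}^2\le C(1+D(t))$, and (H) follows.

**Step 3: the divergence of the drift.** By Step 1,
$$\|f(t)\|_{C^\alpha}\le Ce^{-\lambda t}\big(1+\|u(t)\|_{C^\alpha}\big).$$
By (H), $e^{\lambda t}\|f(t)\|_{C^\alpha}$ therefore lies in $L^2(0,\infty)$ for some smaller $\lambda\in(0,\frac12)$. Since $\Delta S(t)v_0=S(t)\Delta v_0$, formula (5) and (L1) give, for almost every $t$,

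$$k(t)\le Ce^{-t}+C\int_0^t(t-s)^{\alpha/2-1}e^{-(t-s)/2}\|f(s)\|_{C^\alpha}\,ds .$$

Young's convolution inequality yields $e^{\lambda t}k\in L^2(0,\infty)$. ∎

## 4. Comparison

Let $Q=\Omega\times(s,T)$. Call $g\ge0$ *admissible* if

$$g\in C(\overline Q)\cap W^{1,1}(Q),\qquad g^m\in H^1(Q),\qquad\Delta g^m\in L^1(Q),$$

and $\nabla g=0$ near $\partial\Omega\times[s,T]$. For such $g$, put

$$\mathcal Lg=g_t-\Delta g^m+\nabla\cdot(gb)\in L^1(Q).$$

From now on, $\sigma=1$ corresponds to upper barriers and $\sigma=-1$ to lower barriers.

**Lemma 2.** *Let $g$ be admissible, with $\sigma\mathcal Lg\ge0$ a.e. in $Q$. If $\sigma(u-g)\le0$ a.e. in $\Omega$ at time $s$, then the same holds at every time $t\in[s,T]$.*

*Proof.* For $\delta>0$, the function $g_\delta=(g^m+\delta)^{1/m}$ is admissible, and $g_\delta\to g$ uniformly as $\delta\to0$. Since $\Delta g_\delta^m=\Delta g^m$,

$$\mathcal Lg_\delta-\mathcal Lg=\big((g/g_\delta)^{m-1}-1\big)(g_t+b\cdot\nabla g)+(g_\delta-g)\nabla\cdot b .$$

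This tends to $0$ in $L^1(Q)$ by dominated convergence, because $g_t$ and $\nabla g$ vanish a.e. on $\{g=0\}$.

Put $w=\sigma(u-g_\delta)$ and $z=\sigma(u^m-g_\delta^m)\in H^1(Q)$. These functions have the same sign. Since $g_\delta\ge\delta^{1/m}$, (2) gives $|w|\le C_\delta|z|$.

Take $\psi=\min\{z_+/\varepsilon,1\}$ in (3). Subtract the corresponding identity for $g_\delta$, obtained by integrating $\psi\mathcal Lg_\delta$ by parts and using $b\cdot n=0$. With double integrals taken within $\Omega\times(s,t)$, we obtain

$$
\begin{aligned}
\Big[\int_\Omega w\psi\Big]_s^t&=\frac1\varepsilon\iint_{\{0<z<\varepsilon\}}\Big(w(z_t+b\cdot\nabla z)-|\nabla z|^2\Big)-\iint\sigma\psi\,\mathcal Lg_\delta\\
&\le C_\delta\iint_{\{0<z<\varepsilon\}}|z_t+b\cdot\nabla z|+\|\mathcal Lg_\delta-\mathcal Lg\|_{L^1(Q)}.
\end{aligned}
$$

As $\varepsilon\to0$, the integral in the last line tends to $0$ and $w\psi\to w_+$. Letting $\delta\to0$ afterwards gives $\big[\int_\Omega(\sigma(u-g))_+\big]_s^t\le0$. ∎

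## 5. The front: proof of (a) and (b)

Put

$$h=(R+ct)^2-|x|^2,\qquad\phi=ah+\Lambda h^3 .$$

For (b), take $\sigma=-1$ and $\Lambda=0$.

For (a), take $\sigma=1$ and choose $a>\ell$ with $c>2\kappa Ra+\chi\max_{\partial B_R}\partial_rv_0$. Then $u_0^{m-1}\le ah(\cdot,0)$ in $B_R$ near $\partial B_R$. Choose $\Lambda\ge0$ so large that $u_0^{m-1}\le\phi(\cdot,0)$ in all of $B_R$.

In both cases,

$$
\sigma\big(u_0-\phi_+^d(\cdot,0)\big)\le0\ \text{ in }\Omega,\qquad\sigma\big(c-2\kappa Ra-\chi\partial_rv_0\big)>0\ \text{ on }\partial B_R. \tag{6}
$$

With $M>0$ to be chosen, define

$$g=A(t)\,\phi_+^d,\qquad A(t)=\exp\Big(\sigma\int_0^t(M+k)\Big).$$

**Admissibility.** For small $t$, the set $\{g(\cdot,t)>0\}=B_{R+ct}$ stays away from $\partial\Omega$. Since $\phi$ vanishes to first order on its boundary and $d>0$, we have $\phi_+^d\in W^{1,1}$. By Lemma 1, $A\in H^1(0,1)$. Since $md=d+1=\kappa$,

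$$g^m=A^m\phi_+^{d+1}\in H^1,\qquad\nabla g^m=\kappa A^{m-1}g\,\nabla\phi\in W^{1,1}.$$

So $g$ is admissible on a short time interval.

**The sign of $\mathcal Lg$.** We have $\mathcal Lg=0$ a.e. on $\{\phi\le0\}$. On $\{\phi>0\}$, direct differentiation gives

$$\sigma\mathcal Lg=A\phi^{d-1}\big[G+(M+k+\sigma\nabla\cdot b)\phi\big]\ge A\phi^{d-1}\,[G+M\phi],$$

where

$$G=\sigma d\,\big(\phi_t+b\cdot\nabla\phi-\kappa A^{m-1}|\nabla\phi|^2\big)-\sigma\kappa A^{m-1}\phi\,\Delta\phi .$$

The function $G(\cdot,0)$ is continuous. It does not depend on $M$, because $A(0)=1$. On $\partial B_R$ at $t=0$ we have $\phi=0$, $\phi_t=2aRc$ and $\nabla\phi=-2ax$. Hence, by (6),

$$G(\cdot,0)=2daR\,\sigma\big(c-2\kappa Ra-\chi\partial_rv_0\big)>0\quad\text{on }\partial B_R .$$

Since $\phi(\cdot,0)>0$ in $B_R$, we can fix $M$ so large that $G+M\phi>0$ on $\overline B_R$ at $t=0$. By continuity, this also holds on a slightly larger closed ball.

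By Lemma 1, $b(t)\to b(0)$ uniformly as $t\to0$. So $G+M\phi$ remains positive on the larger ball for small $t$, and that ball contains $B_{R+ct}$. Thus $\sigma\mathcal Lg\ge0$ for small $t$.

Lemma 2 and (6) now give $u\le g$ in case (a), and $u\ge g$ in case (b). Since $\operatorname{supp}g(t)=\overline B_{R+ct}$, both statements follow. ∎

## 6. Large time: proof of (c)

**Uniform convergence.** Let $t\ge1$. By (H), there is $s\in(t-1,t)$ with $\|u(s)\|_{C^\alpha}\le C$, where $C$ does not depend on $t$. Lemma 1 and (4) give

$$\eta:=\|u(s)-\bar u\|_\infty\le Ce^{-\lambda t},\qquad\int_s^tk\le Ce^{-\lambda t}.$$

For large $t$ we have $\eta<\bar u$. The spatially constant functions

$$g_\sigma(\tau)=(\bar u+\sigma\eta)\exp\Big(\sigma\int_s^\tau k\Big),\qquad\sigma=\pm1,$$

are then admissible, and $\sigma\mathcal Lg_\sigma=(k+\sigma\nabla\cdot b)\,g_\sigma\ge0$. By Lemma 2, $g_{-1}(t)\le u(t)\le g_1(t)$. Hence $\|u(t)-\bar u\|_\infty\le Ce^{-\lambda t}$ for large $t$. Since $u$ is bounded, this holds for all $t$ after enlarging $C$. The estimate for $v$ is part of Lemma 1.

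**Positivity and smoothness.** By the estimate just proved, there is $t_1$ such that $u\ge\bar u/2$ for $t\ge t_1$. For these times, $\beta=mu^{m-1}$ lies between two positive constants, and $u=(u^m)^{1/m}$ is in $H^1$ on bounded time intervals.

Apply (L2) to $u_t=\nabla\cdot(\beta\nabla u-ub)$ and to $v_t=\Delta v-uv$. It shows that $u$ and $v$ are Hölder. Then (L3), applied to $v$, shows that $b$ and $\nabla\cdot b$ are Hölder.

By (3), for almost every $t>t_1$ the function $w=u^m$ is a weak solution of

$$\Delta w=u_t+\nabla\cdot(ub),\qquad\partial_nw=0.$$

The right-hand side is square integrable on bounded time intervals. Elliptic $H^2$ regularity therefore gives $w\in W^{2,1}_2$ there. Multiplying the equation by $\beta$ yields

$$w_t=\beta\Delta w-b\cdot\nabla w-m(\nabla\cdot b)\,w .$$

By (L3), $w\in C^{2,1}(\overline\Omega\times(t_1,\infty))$. Since $w$ is positive, the same holds for $u$. Take $t_*=t_1+1$. ∎

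## References

[1] T. Xu, S. Ji, M. Mei, J. Yin, *Propagating profiles of a chemotaxis model with degenerate diffusion: initial shrinking, eventual smoothness and expanding*, arXiv:1810.06836. Journal version: J. Differential Equations 268 (2020). We follow the arXiv version.

[2] J. Fischer, *Advection-driven support shrinking in a chemotaxis model with degenerate mobility*, SIAM J. Math. Anal. 45 (2013).

[3] M. Fuest, F. Heihoff, *Shrinking vs. expanding: the evolution of spatial support in degenerate Keller–Segel systems*, arXiv:2501.19119.

[4] C. Jin, *Global bounded solution in three-dimensional chemotaxis-Stokes model with arbitrary porous medium slow diffusion*, arXiv:2101.11235.

[5] Y. Tao, M. Winkler, *Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant*, J. Differential Equations 252 (2012).

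[6] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.

[7] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[8] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[9] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.
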